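\documentclass[12pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\He}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\En}{\mathcal{E}_n}
\newcommand{\al}{\alpha}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{center}
{\large\bf A short proof of Andrievskii's theorem\\
on the approximation of $|x-x_0|^\al$ on real compact sets}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Andrievskii showed that if the error of best polynomial approximation to
$|x-x_0|^\al$ on a compact set $E\subset\R$ is not $o(n^{-\al})$, then the
Green function of the complement of $E$ satisfies a Lipschitz condition at
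$x_0$. We derive this theorem, with an explicit constant, by applying
Harnack's inequality to the logarithm of the modulus of a polynomial.
\end{abstract}

\section{Introduction and the main result}

Throughout, $E\subset\R$ is a compact set of positive logarithmic capacity,
$\|\cdot\|_E$ is the uniform norm on $E$, and $\PP_n$ is the space of real
polynomials of degree at most $n$. Given $x_0\in E$ and $\al>0$, put
\[
\En(|x-x_0|^\al,E):=\inf_{p\in\PP_n}\bigl\|\,|x-x_0|^\al-p(x)\bigr\|_E .
\]
When $\al$ is not an even integer, $n^\al\En(|x-x_0|^\al,E)$ has a finite
positive limit at every interior point $x_0$ of $E$. For an interval this is
due to Bernstein \cite{ber2,ber3}. The general case, in which the limit is
expressed through the equilibrium density at $x_0$, is the theorem of
Vasiliev \cite{vas} and Totik \cite[Chapter 10]{tot06}.

At an arbitrary point of $E$ the rate is governed by the Green function $g$
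of the domain $\overline{\C}\setminus E$ with pole at infinity. The purpose of
this note is to give a short proof of the following theorem of Andrievskii
\cite[Theorem 1]{and18}, to which we add the explicit estimate \eqref{1.3}.

\begin{theorem}\label{th1}
Let $x_0\in E$ and $\al>0$. The condition
\begin{equation}\label{1.1}
\limsup_{n\to\infty}n^\al\En(|x-x_0|^\al,E)>0
\end{equation}
implies
\begin{equation}\label{1.2}
\sup_{z\in\C\setminus E}\frac{g(z)}{|z-x_0|}<\infty .
\end{equation}
In fact, for every $z\in\C\setminus E$,
\begin{equation}\label{1.3}
\limsup_{n\to\infty}n^\al\En(|x-x_0|^\al,E)
\le 2\,\Gamma(\al)\left(\frac{20\,|z-x_0|}{g(z)}\right)^{\al}.
\end{equation}
\end{theorem}

The converse is an earlier result \cite[Corollary 1]{and09}, which we neither
use nor reprove: if $\al$ is not an even integer, then \eqref{1.2} implies
$\liminf_{n\to\infty} n^\al\En(|x-x_0|^\al,E)>0$. Together with
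Theorem~\ref{th1}, it shows that these two conditions are equivalent
\cite[Theorem 2]{and18}.

The proof in \cite{and18} approximates $E$ by finite unions of intervals,
applies the Vasiliev--Totik theorem to them, and estimates the associated
conformal maps onto comb domains by means of moduli of curve families. The
subject was taken further by Totik \cite{tot22}, who showed that \eqref{1.2}
is also equivalent to a Bernstein inequality at $x_0$. We know that paper only
through the account in \cite{and18b}, where this equivalence is obtained with
the help of the comb domain estimate of \cite{and18}.

The proof below works on $E$ itself and uses none of these tools. Apart from
the positivity of $g$ in $\C\setminus E$, it needs one classical fact about
the Green function: there are real polynomials $P_n$ with
\begin{equation}\label{1.4}
\deg P_n=n,\qquad \|P_n\|_E=1,\qquad
\lim_{n\to\infty}\frac1n\log|P_n(z)|=g(z),\quad z\in\C\setminus E .
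\end{equation}
One can take the Fekete polynomials of $E$ divided by their norms; see
\cite[Theorem 1.18(b),(d)]{saf} or \cite[Section 5.5]{ran}. They are real
because their zeros lie in $E$.

The idea is that a polynomial which is bounded on $E$ and large at one point
$z$ can be traded for one which is bounded on $E$ and large along the vertical
ray from $x_0$ (Lemma~\ref{lem1}). Any polynomial of the second kind produces
a good approximant to $|x-x_0|^\al$ (Lemma~\ref{lem2}). The devices behind
both lemmas are old. Reflection of zeros, the factorization $1+P^2=|Q|^2$, and
polynomial approximation of the Cauchy kernel are standard in the work of
Akhiezer and Mergelyan on weighted approximation; see \cite[Chapter VI]{koo}.
Lemma~\ref{lem2} is a variant of the integral formula for the error of
interpolation to $|x|^\al$ that goes back to Bernstein \cite{ber2}. Our
contribution is the observation that these devices, with Harnack's inequality,
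suffice for Theorem~\ref{th1}.

\section{Auxiliary results}

Let $\He:=\{z:\Im z>0\}$. If $u\ge0$ is harmonic in $\He$, $w,\zeta\in\He$, and
$\rho:=|w-\zeta|/|w-\bar\zeta|$, then Harnack's inequality, transferred from
the unit disk, gives
\begin{equation}\label{2.1}
u(w)\le\frac{1+\rho}{1-\rho}\,u(\zeta)\le\frac{4}{1-\rho^2}\,u(\zeta)
=\frac{|w-\bar\zeta|^2}{\Im w\,\Im\zeta}\,u(\zeta).
\end{equation}

\begin{lemma}\label{lem1}
For every nonconstant real polynomial $P$ there is a complex polynomial $Q$ of
the same degree, without zeros in $\overline{\He}$, such that $|Q|^2=1+P^2$ on
$\R$ and
\begin{equation}\label{2.2}
\log|Q(it)|\ge\frac{\min(t,|z|)}{5|z|}\,\log|P(z)|,
\qquad t>0,\quad z\in\C\setminus\{0\}.
\end{equation}
\end{lemma}

\begin{proof}
The polynomial $1+iP$ has no real zeros. Form $Q$ from it by replacing each
zero in $\He$ with its conjugate and keeping the leading coefficient. Then all
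zeros of $Q$ lie below the real axis, and $|Q|^2=|1+iP|^2=1+P^2$ on $\R$.

The rational functions $1/Q$ and $P/Q$ have no poles in
$\overline{\He}\cup\{\infty\}$ and have modulus at most $1$ on $\R$. By the
maximum principle, the harmonic function $u:=\log|Q|$ satisfies
\[
u\ge0\quad\text{and}\quad u\ge\log|P|\qquad\text{in }\overline{\He}.
\]
Also, $u(x+iy)$ increases with $y\ge0$, because the distance from $x+iy$ to
each zero of $Q$ does.

Since $|P(\bar z)|=|P(z)|$, we may suppose that $\Im z\ge0$. Put $r:=|z|$ and
$w:=\Re z+ir$. For $0<t\le r$ we have $|w+it|^2\le5r^2$, so \eqref{2.1} with
$\zeta=it$ yields
\[
\log|P(z)|\le u(z)\le u(w)\le\frac{5r}{t}\,u(it).
\]
This is \eqref{2.2} for $t\le r$. For $t>r$, use $u(it)\ge u(ir)$.
\end{proof}

\begin{lemma}\label{lem2}
If $R$ is a complex polynomial of degree $n>\al>0$ without zeros in
$\overline{\He}$, then
\begin{equation}\label{2.3}
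\En(|x|^\al,E)\le\|R\|_E\int_0^\infty\frac{t^{\al-1}}{|R(it)|}\,dt .
\end{equation}
\end{lemma}

\begin{proof}
The integral is finite because $n>\al>0$. If $\al$ is an even integer, the
left-hand side is zero. Otherwise, let $k$ be the odd integer with
$|\al-k|<1$, so that $1\le k\le n$. Then
\begin{equation}\label{2.4}
|x|^\al=c\int_0^\infty\frac{x^{k+1}}{x^2+t^2}\,t^{\al-k}\,dt,\qquad x\in\R,
\end{equation}
as the substitution $t=|x|s$ shows for $x\ne0$, where
\[
\frac1c:=\int_0^\infty\frac{s^{\al-k}}{1+s^2}\,ds
=\frac{\pi}{2\cos(\pi(\al-k)/2)}>1 .
\]
For $t>0$ and $x\in\R$ define
\[
p_t(x):=\Re\,\frac{x^k-(it)^kR(x)/R(it)}{x-it}.
\]
The numerator is a polynomial in $x$ that vanishes at $it$, so $p_t\in\PP_n$.
Since $\Re\bigl(x^k/(x-it)\bigr)=x^{k+1}/(x^2+t^2)$ and $|x-it|\ge t$,
\begin{equation}\label{2.5}
\left|\frac{x^{k+1}}{x^2+t^2}-p_t(x)\right|
\le t^{k-1}\,\frac{|R(x)|}{|R(it)|}.
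\end{equation}
By \eqref{2.4} and \eqref{2.5}, the integral
$p(x):=c\int_0^\infty p_t(x)\,t^{\al-k}\,dt$ converges absolutely for every
real $x$. Writing $p_t$ by Lagrange's formula with $n+1$ fixed real nodes, we
see that $p\in\PP_n$. Now multiply \eqref{2.5} by $c\,t^{\al-k}$ and integrate
over $t>0$ to obtain \eqref{2.3}.
\end{proof}

\section{Proof of Theorem \ref{th1}}

It is enough to prove \eqref{1.3}: under \eqref{1.1} its left-hand side is
positive and independent of $z$, which gives \eqref{1.2}. The change of
variable $x\mapsto\lambda(x-x_0)$, $\lambda>0$, multiplies both sides of
\eqref{1.3} by $\lambda^\al$. We may therefore take $x_0=0$ and
$E\subset[-1,1]$.

Fix $z\in\C\setminus E$ and set
\[
r:=|z|>0,\qquad a:=\frac{g(z)}{10\,r}>0,\qquad m:=\lfloor\al\rfloor+1 .
\]
By \eqref{1.4}, $\log|P_{n-m}(z)|\ge n\,g(z)/2$ for all large $n$. For these
$n$, Lemma~\ref{lem1} applied to $P_{n-m}$ provides a polynomial $Q$ of degree
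$n-m$, without zeros in $\overline{\He}$, such that
\[
\|Q\|_E=\sqrt2,\qquad |Q(it)|\ge e^{na\min(t,r)},\quad t>0 .
\]
The polynomial $R(x):=(1-ix)^mQ(x)$ has degree $n$ and no zeros in
$\overline{\He}$. Moreover, $\|R\|_E\le2^{(m+1)/2}\le2^{\al+1}$ and
$|R(it)|=(1+t)^m|Q(it)|$. Hence, by Lemma~\ref{lem2},
\[
\En(|x|^\al,E)\le2^{\al+1}\left(\int_0^r t^{\al-1}e^{-nat}\,dt
+e^{-nar}\int_r^\infty\frac{t^{\al-1}}{(1+t)^m}\,dt\right).
\]
The first integral is at most $\Gamma(\al)(na)^{-\al}$. The second is finite,
because $m>\al$, and does not depend on $n$. Consequently,
\[
\limsup_{n\to\infty}n^\al\En(|x|^\al,E)\le\frac{2^{\al+1}\Gamma(\al)}{a^\al}
=2\,\Gamma(\al)\left(\frac{20\,|z|}{g(z)}\right)^\al,
\]
which is \eqref{1.3}. \hfill$\Box$

\end{document}
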